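\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\gap}{\widehat{\gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Law}{\mathcal{L}}

\begin{document}

\title[Convergence Rates of Gibbs Samplers by Volume Comparison]{A Short Proof of Smith's Convergence Rate for Gibbs Samplers on the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We give a short proof of Smith's total variation bounds for the Gibbs sampler on the simplex over a Cayley graph. The state at time $T$ is the image of a uniform point under an explicit, independent random map. This map is close to the identity, so it nearly preserves volume. The argument needs no non-Markovian coupling, improves the constants, and applies to all weighted graphs. Separately, we shorten the proof of Smith's upper bound for narrow contingency tables.

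\section{Introduction}

A Gibbs sampler is useful only after it has run long enough to be close to its target distribution. Closeness is usually measured by the \textit{total variation distance}
\[
\|\mu-\nu\|_{TV}=\sup_{S}\,(\mu(S)-\nu(S)),
\]
where $S$ ranges over measurable sets. On a continuous space it is often easy to bring two copies of a sampler near each other, but this alone gives no bound on total variation. Smith \cite{Smi13,Smi14} dealt with the difficulty by looking at future updates in order to force an exact collision. We show that the main theorem of \cite{Smi13} can be proved without a collision.

The sampler lives on $\Delta=\{x\in\mathbb{R}^n : x[k]\ge0,\ \sum_k x[k]=1\}$, where $n\ge2$. Fix a distribution on ordered pairs $(i,j)$ of distinct elements of $[n]=\{1,\dots,n\}$. Each step draws such a pair and an independent uniform $\lambda\in[0,1]$, and changes two entries:
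\begin{equation}\label{EqMove}
\begin{aligned}
X_{t+1}[i]&=\lambda\,(X_t[i]+X_t[j]),\\
X_{t+1}[j]&=(1-\lambda)(X_t[i]+X_t[j]).
\end{aligned}
\end{equation}
This is also called the KMP model, after \cite{KMP82}. In \cite{Smi13}, the set $[n]$ is a group $G$ with a symmetric generating set $R\not\ni id$, and $(i,j)=(g,gr)$ for uniform $g\in G$ and $r\in R$.

Write $U$ for the uniform distribution on $\Delta$ and $\Law(X)$ for the law of $X$. Let $\widehat K$ be the kernel of the walk on $[n]$ that applies the random transposition $(i\;j)$ at each step. It is symmetric, and $\langle v,(I-\widehat K)v\rangle=E[(v[i]-v[j])^2]$. Its spectral gap is therefore
\begin{equation}\label{EqGap}
\gap=\min\Big\{E[(v[i]-v[j])^2] \,:\, \sum_k v[k]=0,\ \|v\|_2=1\Big\}.
\end{equation}
We assume that the possible pairs form a connected graph, so that $\gap>0$.

\begin{thm}[Convergence Rate on the Simplex]\label{ThmSimplex}
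For every starting distribution and every integer $T\ge0$,
\begin{equation}\label{EqUpper}
\|\Law(X_T)-U\|_{TV}\le 4n^2e^{-\gap T/15}.
\end{equation}
Conversely, when $X_0$ is a suitable vertex of $\Delta$,
\begin{equation}\label{EqLower}
\|\Law(X_T)-U\|_{TV}\ge \tfrac12\,(1-\gap/2)^T .
\end{equation}
In particular, for $C>0$ and $T>8C\log(n)/\gap$, the distance is at most
\[
4n^{2-8C/15}\le 7n^{4.5-C/6},
\]
and for $T<\kappa/\gap$ the distance from that vertex is at least $\frac12e^{-\kappa}-4n^{-1/3}$.
\end{thm}

For Cayley graphs, the last sentence is Theorem 1 of \cite{Smi13} with its restrictions on $C$ and $n$ removed. That theorem followed work on the cycle \cite{RaWi05} and the complete graph \cite{Smi14}. Its proof gets contraction from an auxiliary chain and a comparison of Dirichlet forms. It then runs a second phase, which requires a partition process, a connectivity estimate, subset couplings, and control of both chains throughout the phase. Chen et al.\ \cite{Chen26} recently obtained the same order of mixing time on all connected graphs, through a discrete particle system. Their proof also uses the two phases and the partition process. The proof below consists of an identity, a second moment computation and a Lipschitz estimate.

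Two of its ingredients are known, and we reprove both. De Masi, Ferrari and Gabrielli \cite{DFG23} studied the ratio of two copies driven by the same updates, one of them stationary. They showed that this ratio follows a random averaging rule, and stays independent of the stationary copy if it starts so. Kim, Quattropani and Sau \cite{KQS25} proved that this averaging rule contracts variance, and deduced spectral gap bounds. A related representation, by mixtures of normalized gamma laws, is used by Jain and Mizgerd \cite{JaMi26} to study total variation for Kac's walk started at a coordinate vector. When the sampler starts at an arbitrary fixed point, the initial ratio does depend on the stationary copy. Our contribution is to write this dependence as the explicit map \eqref{EqMap}, and to bound total variation by its effect on volume.

The paper \cite{Smi13} has a second example: nonnegative $n$ by $2$ matrices with row sums $2$ and column sums $n$. Call their uniform distribution $U_n$. A step picks two rows uniformly and resamples them from $U_n$ given the other rows. For completeness we treat this sampler in Section \ref{SecNarrow}, which plays no part in the proof of Theorem \ref{ThmSimplex}.

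\begin{thm}[Convergence Rate on Narrow Matrices]\label{ThmNarrow}
For $C>23$, $n>4096$, $T>Cn\log(n)$ and every starting distribution,
\[
\|\Law(X_T)-U_n\|_{TV}\le 10\,n^{-\frac{C}{11}+\frac{19}{44}}.
\]
Conversely, for $n\ge3$, $0<c<1$ and $T\le\frac{1-c}{2}(n-2)\log(n)$, the distance from any fixed starting point is at least $1-n^{-c}$.
\end{thm}

This contains the upper bound of \cite[Theorem 2]{Smi13}. The converse displayed in the arXiv version of that theorem has an undefined exponent, and it lacks the factor $\frac12$ that appears in its proof. We claim only the version with that factor.

\section{General Strategy and the Reversed Updates}

Let $A(i,j,\lambda)$ be the matrix of the move \eqref{EqMove}. It is the identity, except that its block in rows and columns $i,j$ is
\[
\begin{pmatrix}\lambda&\lambda\\ 1-\lambda&1-\lambda\end{pmatrix}.
\]
Its transpose averages: it replaces both $b[i]$ and $b[j]$ by $\lambda b[i]+(1-\lambda)b[j]$. We write $u\circ v$ for the entrywise product, $e_k$ for the standard basis vectors, and $\one$ for the vector of ones.

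By convexity of total variation, we may assume that $X_0=x$ is deterministic. Let $A_t=A(i_t,j_t,\lambda_t)$ be the successive updates. Draw $Y_0$ from $U$ independently of them, and run
\[
X_t=A_tX_{t-1},\qquad Y_t=A_tY_{t-1}.
\]
Almost surely every entry of every $Y_t$ is positive. At each step we record the proportion that the update overwrites:
\[
\mu_t=\frac{Y_{t-1}[i_t]}{Y_{t-1}[i_t]+Y_{t-1}[j_t]},\qquad B_t=A(i_t,j_t,\mu_t)^{\top}.
\]
Finally, put $b_k=B_T\cdots B_1e_k$ for $k\in[n]$. Part (a) of the next lemma and the identity \eqref{EqRatio} come from \cite{DFG23}.

\begin{lemma}[Representation]\label{LemmaRep}
\leavevmode
\begin{enumerate}
\item[(a)] The matrices $B_1,\dots,B_T$ are independent copies of $A_1^\top$. The point $Y_T$ has law $U$ and is independent of $(B_1,\dots,B_T)$.
\item[(b)] We have $\langle b_k,Y_T\rangle=Y_0[k]$ for every $k$, and $X_T=F(Y_T)$, where
\begin{equation}\label{EqMap}
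F(y)=\sum_{k=1}^n x[k]\,\frac{b_k\circ y}{\langle b_k,y\rangle}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose inductively that $Y_{t-1}$ has law $U$ and is independent of the triples $(i_s,j_s,\mu_s)$, $s<t$. Condition on these triples and on $(i_t,j_t)$. Let $w$ list the entries of $Y_{t-1}$ outside $\{i_t,j_t\}$. Under $U$, the proportion $\mu_t$ is uniform on $[0,1]$ and independent of $w$. Thus $w,\mu_t,\lambda_t$ are independent, and the last two are uniform. Now $Y_t$ is the same function of $(w,\lambda_t)$ as $Y_{t-1}$ is of $(w,\mu_t)$. So, under this conditioning, $Y_t$ has law $U$ and is independent of the uniform variable $\mu_t$. This completes the induction and proves (a).

(b) Restoring the old proportion undoes a step, that is, $Y_{t-1}=B_t^\top Y_t$. Hence $Y_0=(B_T\cdots B_1)^\top Y_T$, which is the first claim. Next, for every $\theta\in\mathbb{R}^n$,
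\begin{equation}\label{EqRatio}
A_t(\theta\circ Y_{t-1})=(B_t\theta)\circ Y_t .
\end{equation}
Indeed, entry $i_t$ of either side is
\[
\lambda_t\,\big(Y_{t-1}[i_t]+Y_{t-1}[j_t]\big)\big(\mu_t\theta[i_t]+(1-\mu_t)\theta[j_t]\big).
\]
Entry $j_t$ is the same with $1-\lambda_t$ in place of $\lambda_t$, and the other entries are untouched. Iterating \eqref{EqRatio} from $\theta=e_k$ gives
\[
Y_0[k]\;A_T\cdots A_1e_k=b_k\circ Y_T.
\]
Divide by $Y_0[k]=\langle b_k,Y_T\rangle$, multiply by $x[k]$, and sum over $k$.
\end{proof}

So $X_T$ is the image of a uniform point under the independent map $F$. If each $b_k$ were a positive multiple of $\one$, then $F$ would be the identity. It remains to show that the $b_k$ are nearly constant, and that this is enough.

\section{Contraction for the Reversed Updates}

Let $\sigma(b)=\min_{c\in\mathbb{R}}\|b-c\one\|_2$ be the distance from $b$ to the constant vectors. Any two entries of $b$ differ by at most $2\sigma(b)$, so
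\begin{equation}\label{EqOsc}
|\,b[l]-\langle b,y\rangle|\le2\sigma(b)\qquad\text{for all } l\in[n],\ y\in\Delta .
\end{equation}
The following estimate is a form of the one in \cite{KQS25}.

\begin{lemma}[Contraction]\label{LemmaContraction}
For every $k$, we have $E[\sigma(b_k)^2]\le e^{-\gap T/3}$.
\end{lemma}

\begin{proof}
For real $u,v$,
\[
2\int_0^1(\mu u+(1-\mu)v)^2\,d\mu=u^2+v^2-\tfrac13(u-v)^2 .
\]
If $b$ is a fixed vector whose entries sum to zero, this and \eqref{EqGap} give
\[
E[\sigma(B_tb)^2]\le E\|B_tb\|_2^2=\|b\|_2^2-\tfrac13E[(b[i_t]-b[j_t])^2]\le e^{-\gap/3}\sigma(b)^2 .
\]
Since $B_t\one=\one$, the inequality between the two ends holds for every $b$. Iterate it, using the independence of the $B_t$ and $\sigma(e_k)\le1$.
\end{proof}

\section{Volume Comparison for Gibbs Samplers on the Simplex}

We use the standard fact that an $L$-Lipschitz map between subsets of a $d$-dimensional Euclidean space multiplies volume by at most $L^d$.

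\begin{lemma}[Volume Comparison]\label{LemmaVolume}
Let $b_1,\dots,b_n$ be fixed vectors with positive entries such that $\sigma(b_k)\le\delta\min_l b_k[l]$ for every $k$. Define $F$ by \eqref{EqMap}, and let $Y$ have law $U$. Then
\[
\|\Law(F(Y))-U\|_{TV}\le3n\delta .
\]
\end{lemma}

\begin{proof}
We may assume $3\delta<1$. Let $b$ be one of the $b_k$, and define $f:\Delta\to\Delta$ by $f(y)=(b\circ y)/\langle b,y\rangle$. For $y,z\in\Delta$ and $h=y-z$,
\[
f(y)-f(z)-h=\frac{(b-\langle b,y\rangle\one)\circ h-\langle b,h\rangle f(z)}{\langle b,y\rangle}.
\]
By \eqref{EqOsc}, the first term of the numerator has norm at most $2\sigma(b)\|h\|_2$. The second has norm at most $\sigma(b)\|h\|_2$, because $\langle\one,h\rangle=0$ and $\|f(z)\|_2\le1$. The denominator is at least $\min_l b[l]$. So the whole expression has norm at most $3\delta\|h\|_2$.

The map $F$ is a convex combination of such maps. It therefore sends $\Delta$ into $\Delta$ and satisfies $\|F(y)-F(z)-h\|_2\le3\delta\|h\|_2$. In particular,
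\[
\|F(y)-F(z)\|_2\ge(1-3\delta)\|y-z\|_2 .
\]
Thus $F$ is injective, and its inverse on $F(\Delta)$ is $(1-3\delta)^{-1}$-Lipschitz. For every Borel set $S\subset\Delta$ we conclude that
\[
U(S)\ge(1-3\delta)^{n-1}\,U(F^{-1}(S))\ge P[F(Y)\in S]-3n\delta. \qedhere
\]
\end{proof}

We can now prove the upper bound in Theorem \ref{ThmSimplex}. Set $\delta=e^{-\gap T/15}\le1$, and let $H$ be the event that the random vectors $b_1,\dots,b_n$ satisfy the hypothesis of Lemma \ref{LemmaVolume}. By Lemma \ref{LemmaRep}, conditioning on these vectors fixes $F$ and leaves $Y_T$ uniform. Hence
\[
\|\Law(X_T)-U\|_{TV}\le3n\delta+P[H^c].
\]
By \eqref{EqOsc} and Lemma \ref{LemmaRep}(b), we have $\min_l b_k[l]\ge Y_0[k]-2\sigma(b_k)$. So $H$ holds whenever $\sigma(b_k)\le\delta^2$ and $Y_0[k]\ge3\delta$ for every $k$. Lemma \ref{LemmaContraction} and Markov's inequality give $P[\sigma(b_k)>\delta^2]\le\delta^5/\delta^4=\delta$. The density of $Y_0[k]$ is $(n-1)(1-u)^{n-2}\le n-1$, so $P[Y_0[k]<3\delta]\le3(n-1)\delta$. A union bound now yields
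\[
\|\Law(X_T)-U\|_{TV}\le3n\delta+n\delta+3n(n-1)\delta\le4n^2\delta,
\]
which is \eqref{EqUpper}.

\section{Lower Bounds for Gibbs Samplers on the Simplex}

As in \cite{Smi13}, we test against an eigenvector. Normalizing it in the supremum norm makes a variance estimate unnecessary. Choose $v$ with $\sum_kv[k]=0$ and $\widehat Kv=(1-\gap)v$, scaled so that $\max_k|v[k]|=v[g]=1$ for some $g$. Start at $X_0=e_g$. Since $E[A_t]=\frac12(I+\widehat K)$,
\[
E\langle v,X_T\rangle=(1-\gap/2)^T .
\]
On $\Delta$, the function $\langle v,\cdot\rangle$ takes values in $[-1,1]$ and has mean zero under $U$. The left side is therefore at most $2\|\Law(X_T)-U\|_{TV}$, which proves \eqref{EqLower}.

The positive semidefinite matrix $I-\widehat K$ has trace $2$, so $\gap\le2/(n-1)$. For $n\ge3$ this gives $\gap\le1$, and hence $1-\gap/2\ge e^{-\gap}$. For $T<\kappa/\gap$ the distance is then at least $\frac12e^{-\kappa}$. For $n=2$ the bound $\frac12e^{-\kappa}-4n^{-1/3}$ is negative. This completes the proof of Theorem \ref{ThmSimplex}.

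\begin{rem}
Our $\gap$ is the one defined just before Theorem 1 of \cite{Smi13}. Later sections of that paper use the kernel $\frac12(I+\widehat K)$, whose gap is $\gamma=\gap/2\le1/(n-1)$. Smith's inequalities also hold with $\gamma$ in place of $\gap$. The upper bound only becomes weaker. For the lower bound, use \eqref{EqLower} and note that for $n\ge3$ and $T<\kappa/\gamma$,
\[
(1-\gamma)^T\ge e^{-\kappa/(1-\gamma)}\ge e^{-\kappa}\Big(1-\frac{\kappa}{n-2}\Big)\ge e^{-\kappa}-\frac1{n-2}.
\]
\end{rem}

\section{Contraction and Coupling for Narrow Matrices}\label{SecNarrow}

The updates of the second sampler are not linear. Here we keep Smith's two phases and his idea of revealing the updated pairs in advance, but we replace the partition process and subset couplings by a sequence of shifts.

Record a matrix by its first column minus $\one$. The state is then a point of $[-1,1]^n$ with sum zero. With $s=X_t[i]+X_t[j]$ and $\ell(s)=2-|s|$, a step is
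\[
X_{t+1}[i]=\tfrac s2+(\lambda-\tfrac12)\ell(s),\qquad X_{t+1}[j]=\tfrac s2-(\lambda-\tfrac12)\ell(s).
\]
So $X_{t+1}[i]$ is uniform on an interval of length $\ell(s)$, whose endpoints are $1$-Lipschitz in $s$. Throughout, $n\ge3$ and $Y_t$ is a stationary copy. The first lemma and its proof follow \cite{Smi13}.

\begin{lemma}[Contraction for Narrow Matrices]\label{LemmaNarrowContraction}
If $X_0$ is deterministic and both chains use the same $(i,j,\lambda)$ at each step, then $E\|X_t-Y_t\|_2^2\le2ne^{-2t/(3n)}$.
\end{lemma}

\begin{proof}
Let $d=X_t-Y_t$. Averaging over $\lambda$, an update replaces $d[i]^2+d[j]^2$ by at most $(\frac12+\frac16)(d[i]+d[j])^2$. Over a uniform pair, $d[i]^2+d[j]^2$ has mean $\frac2n\|d\|_2^2$, and $d[i]d[j]$ has nonpositive mean because $\sum_kd[k]=0$. Each step thus multiplies $E\|d\|_2^2$ by at most $1-\frac2{3n}$. Initially $E\|d\|_2^2\le2n$, since $E[Y_0]=0$.
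\end{proof}

\begin{lemma}[Shift Coupling]\label{LemmaShift}
For any joint law of $(X_0,Y_0)$ with $\Law(Y_0)=U_n$, any $\delta>0$ and any integer $L\ge1$,
\[
\|\Law(X_L)-U_n\|_{TV}\le\sum_{k\ge1}(ne^{-L/n})^k+P[\|X_0-Y_0\|_1>\delta]+6Ln\delta .
\]
\end{lemma}

\begin{proof}
Use the same $L$ pairs $(i_t,j_t)$ in both chains. A uniform pair joins a given set of size $k\le n/2$ to its complement with probability at least $k/n$. So the first term bounds the probability that the pairs fail to connect $[n]$. Condition on pairs that do connect it, and choose $n-1$ times whose pairs form a spanning tree. We can write
\[
X_0-Y_0=\sum_{t=1}^L a_t(e_{i_t}-e_{j_t}),
\]
where $a_t=0$ except at the chosen times. At a chosen time, $a_t$ is the sum of $X_0-Y_0$ over the component of $i_t$ in the tree with that edge removed. Put $d_t=\sum_{u>t}a_u(e_{i_u}-e_{j_u})$, so that $d_0=X_0-Y_0$ and $d_L=0$. If $\|d_0\|_1\le\delta$, then $\|d_t\|_\infty\le n\delta$ for every $t$.

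On this event we try to maintain $X_t=Y_t+d_t$. If this holds at time $t-1$, then it holds at time $t$ exactly when $X_t[i_t]-d_t[i_t]=Y_t[i_t]$. Given the past, these two variables are uniform on intervals whose corresponding endpoints differ by at most $3n\delta$. A maximal coupling makes them equal except with probability at most $6n\delta/\ell(s_t)$, where $s_t=Y_{t-1}[i_t]+Y_{t-1}[j_t]$. After a failure, or if $\|d_0\|_1>\delta$, use independent values of $\lambda$. Each chain always has the correct conditional update law, so $Y_{t-1}$ has law $U_n$ given the pairs.

It remains to check that $E[1/\ell(s_t)]\le1$. The density of $s_t$ on $[-2,2]$ is proportional to $\ell p$, where $p$ is the density of a sum of $n-2$ independent uniform variables on $[-1,1]$. This $p$ is even and nonincreasing on $[0,\infty)$, so $\int_0^2(1-s)p(s)\,ds\ge0$. Hence $E[1/\ell(s_t)]=\int_0^2p\,\big/\int_0^2\ell p\le1$. Summing over the time of the first failure gives the last term.
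\end{proof}

To prove the upper bound in Theorem \ref{ThmNarrow}, take $X_0$ deterministic and set
\[
q=\tfrac C{11}-\tfrac{19}{44}>\tfrac32,\qquad L=\lceil(1+q)n\log(n)\rceil,\qquad\delta=n^{-(7+4q)/3}.
\]
Since $C=11q+\frac{19}4$, we have $T-L\ge(10+\frac{11}2q)\,n\log(n)$. Run the coupling of Lemma \ref{LemmaNarrowContraction} for $T-L$ steps, and then apply Lemma \ref{LemmaShift}. Its first term is at most $2n^{-q}$. By Markov's inequality and $\|d\|_1^2\le n\|d\|_2^2$, its second term is at most
\[
2n^2\,n^{-(20+11q)/3}\,\delta^{-2}=2n^{-q}.
\]
Finally, $1+\log u\le u^{1/3}$ for $u\ge4096$. Taking $u=n^{1+q}$ gives $L\le n^{(4+q)/3}$, so the third term is at most $6n^{-q}$. The total is at most $10n^{-q}$.

The converse is the usual coupon collector bound. Let $N$ count the rows not chosen by time $T$. Then
\[
E[N]=n(1-2/n)^T\ge ne^{-2T/(n-2)}\ge n^c.
\]
A step misses two given rows with probability $\frac{(n-2)(n-3)}{n(n-1)}\le(1-2/n)^2$, so $\operatorname{Var}(N)\le E[N]$. Chebyshev's inequality gives $P[N=0]\le n^{-c}$. When $N>0$, some entry of $X_T$ equals its starting value, and the set of such states has $U_n$-measure zero. This completes the proof of Theorem \ref{ThmNarrow}.

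\end{document}
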